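\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\title[Products of conjugacy classes]{Products of conjugacy classes in finite linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine when the identity lies in a product of semisimple conjugacy
classes of $\GL_n(q)$ or $\GU_n(q)$, or in a product of closures of arbitrary
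conjugacy classes of $\GL_n(q)$. For every $q$ the answer is the same as over
the algebraic closure: an element of a Kac-Moody root lattice, which records
the Jordan forms, has to be a sum of roots of determinant one.
We compute the logarithm of a generating function of character sums,
and show by a congruence that the term belonging to a root never vanishes.
\end{abstract}

\subjclass[2020]{Primary 20G40, 20E45; Secondary 15A24, 17B67.}

\keywords{Conjugacy class, finite classical group, Deligne-Simpson problem,
Kac-Moody root system, character variety.}

\maketitle

\section{Conjugacy classes and roots}
Let $K$ be an algebraic closure of the finite field $\FF_q$.
Let $F$ be either the endomorphism of $\GL_n(K)$ which raises all entries to the
$q$th power (the \emph{linear} case), or the composite of this with the inverse
transpose (the \emph{unitary} case). Put $Q=q$ or $Q=-q$ accordingly.
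The group $G_n$ of fixed points of $F$ is $\GL_n(q)$ or $\GU_n(q)$.

Let $C_1,\dots,C_k$ be conjugacy classes in $G_n$. In the unitary case we
assume that they are semisimple. Choose $c_i\in C_i$, and write $\overline C_i$
for the Zariski closure of the conjugacy class of $c_i$ in $\GL_n(K)$.
By the Gerstenhaber-Hesselink Theorem, see \cite{KP}, it consists of the matrices
$g$ which have the same characteristic polynomial as $c_i$ and satisfy
\begin{equation}
\label{e:closure}
\dim\Ker (g-a)^m \ge \dim\Ker (c_i-a)^m
\quad (a\in K,\ m\ge 1).
\end{equation}
If $C_i$ is semisimple then $\overline C_i\cap G_n=C_i$, by Lang's Theorem.
The problem is to decide whether the equation $g_1\cdots g_k=1$ can be solved
with $g_i\in\overline C_i\cap G_n$.

Fix an integer $w$ which bounds the sizes of the Jordan blocks of the $c_i$,
taking $w=1$ in the unitary case, and let $X=K^\times\times\{1,\dots,w\}$.
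For $x=(a,\ell)\in X$ put $\bar x=a$ and $Fx=(a^Q,\ell)$.
A \emph{divisor} is a finite sum $D=\sum_{x\in X}D(x)[x]$ with integer
coefficients. Its degree is $\sum D(x)$, and it is \emph{effective} if all $D(x)\ge 0$.
Let $\Gamma$ be the group of $k$-tuples $\beta=(\beta_1,\dots,\beta_k)$ of
divisors which all have the same degree, called the \emph{rank} of $\beta$.
Thus $F$ acts on $\Gamma$. We define
\[
\det\beta=\prod_{i,x}\bar x^{\,\beta_i(x)},
\qquad
(\beta,\gamma)=\sum_{i,x}\beta_i(x)\gamma_i(x)-(k-2)\rank\beta\,\rank\gamma .
\]
The \emph{type} of $(C_1,\dots,C_k)$ is the element $\alpha\in\Gamma$ given by
\[
\alpha_i(a,\ell)=\dim\Ker(c_i-a)^\ell-\dim\Ker(c_i-a)^{\ell-1}.
\]
It is effective, fixed by $F$, and of rank $n$. For semisimple classes one can
take $w=1$, and then the type just lists the eigenvalues with their multiplicities.

We write $[x]_i$ for $[x]$ placed in the $i$th component.
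If $x_1,\dots,x_N$ are distinct points of $X$, then the elements of $\Gamma$
supported on these points form a lattice with basis
\[
\epsilon_*=[x_1]_1+\dots+[x_1]_k,
\qquad
\epsilon_{ij}=[x_{j+1}]_i-[x_j]_i
\quad (1\le i\le k,\ 1\le j<N).
\]
The Gram matrix of this basis is the generalized Cartan matrix of the star-shaped
graph with centre $*$ and $k$ arms of length $N-1$. The lattice therefore contains the
real and imaginary roots of the corresponding Kac-Moody algebra \cite{Kac}.
The reflection in $\epsilon_{ij}$ exchanges $x_j$ and $x_{j+1}$ in the $i$th
component, and adding more points only lengthens the arms. It follows that the notion of
a real or imaginary \emph{root} in $\Gamma$ is independent of the choice and ordering
of the points, and is preserved by $F$.
The roots of rank zero are the $[x]_i-[y]_i$ with $x\ne y$, and they are real.

\begin{theorem}
\label{t:main}
Let $C_1,\dots,C_k$ be conjugacy classes in $\GL_n(q)$, or semisimple conjugacy
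classes in $\GU_n(q)$, and let $\alpha$ be their type. The following are equivalent.
\begin{itemize}
\item[(a)] There are $g_i\in\overline C_i\cap G_n$ with $g_1\cdots g_k=1$.
\item[(b)] There are $g_i\in\overline C_i$ with $g_1\cdots g_k=1$.
\item[(c)] $\alpha$ is a sum of roots $\beta$, each with $\rank\beta>0$ and $\det\beta=1$.
\end{itemize}
\end{theorem}

There is no restriction on $q$, $n$, $k$ or the eigenvalues.
The theorem also covers semisimple classes in $\SL_n(q)$ and $\SU_n(q)$.
Indeed the determinant maps the centralizer in $G_n$ of a semisimple element
onto $G_1$, so such a class is a class of $G_n$.

Over the complex numbers, a criterion of this form for class closures is due to
Crawley-Boevey \cite{CB}. The existence of irreducible complex solutions in the
classes themselves is the Deligne-Simpson problem, for which see \cite{CBS,CBH,Shu}.
Solutions over finite fields have been counted in \cite{HLRV1,Letellier,Sco}, with a
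view to the cohomology of complex character varieties. The formulas there are polynomial
or rational in $q$, and the difficulty for us is to rule out their vanishing at a given,
possibly small, value of $q$, when the eigenvalues need not lie in $\FF_q$.

A result which does hold for every $q$ is the theorem of Gow \cite{Gow}. It says
that in a finite simple group of Lie type, the product of two regular semisimple
classes contains all semisimple elements other than the identity. For linear and
unitary groups we can now allow any number of classes and any multiplicities.
For example we have the following.

\begin{corollary}
Let $C_1,\dots,C_k$ be semisimple classes in $\GL_n(q)$ or $\GU_n(q)$ whose
determinants have product $1$, and let $m_i$ be the largest multiplicity of an
eigenvalue of $C_i$. If $\sum_i(n-m_i)\ge 2n$, then $1\in C_1\cdots C_k$.
\end{corollary}

To see this, use the reflections in the $\epsilon_{ij}$ to arrange the
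multiplicities in each component of $\alpha$ in decreasing order. The resulting
vector has connected support and non-positive product with all simple roots,
so it is a root by \cite[Theorem 5.4]{Kac}.

Suppose that the classes are semisimple and \emph{generic}, that is, $\det\alpha=1$,
and no selection of $m$ eigenvalues from each class, with $0<m<n$, has product $1$.
Then every solution is absolutely irreducible. Thus Theorem~\ref{t:main} solves the
Deligne-Simpson problem for such classes over all finite fields:
a solution exists exactly when $\alpha$ is a root.

In general one cannot add irreducibility to (a) and (b), nor replace the closures
by the classes. For example $\GL_2(\overline{\FF}_2)$ contains irreducible quadruples
$(g,g^{-1},h,h^{-1})$ of conjugates of an element of order three in $\GL_2(2)$, but the
elements of order three in $\GL_2(2)$ commute. Also the identity is a product of three
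transvections in $\GL_2(4)$, but not in $\GL_2(2)$.

We record the properties of roots which will be used.

\begin{lemma}
\label{l:roots}
Let $\beta$ and $\gamma$ be roots.
\begin{itemize}
\item[(i)] Suppose that $\beta$ is real and $\gamma\neq\pm\beta$. If $(\beta,\gamma)>0$ then
$\gamma-\beta$ is a root, and if $(\beta,\gamma)<0$ then $\gamma+\beta$ is a root.
\item[(ii)] If $\beta$ has positive rank, then it is effective.
\item[(iii)] If $\beta$ and $\gamma$ are imaginary and of positive rank, then
$(\beta,\gamma)\le 0$, and $\beta+\gamma$ is an imaginary root.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Root strings are unbroken \cite[Proposition 5.1]{Kac}.

(ii) The rank is the coefficient of $\epsilon_*$, so $\beta$ is a positive root for
any ordering of the points. If we take $N\ge2$ and $x_N=x$, then $\beta_i(x)$ is the
coefficient of $\epsilon_{i,N-1}$.

(iii) By \cite[Proposition 5.2, Theorem 5.4]{Kac}, the positive imaginary roots are the
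Weyl group conjugates of the nonzero non-negative vectors which have connected support
and non-positive product with all simple roots. Conjugating $\beta$ to such a vector
leaves $\gamma$ positive, so $(\beta,\gamma)\le0$. Now conjugate instead so that
$\beta+\gamma$ has minimal height. Its product with each simple root is then
non-positive. Its support is connected, because those of $\beta$ and $\gamma$ are
connected and contain $*$.
\end{proof}

\section{A generating function}
Let $D$ be an effective divisor of degree $n$ which is fixed by $F$, and put
$n_\ell=\sum_a D(a,\ell)$. Let $L$ be the group of block diagonal matrices in $\GL_n(K)$
with blocks of sizes $n_1,\dots,n_w$, and let $U$ be the corresponding group of block
upper unitriangular matrices. Both are $F$-stable, since in the unitary case
$L=\GL_n(K)$ and $U=1$. There is a semisimple element $s\in L^F$, unique up to
conjugacy in $L^F$, whose $\ell$th block has the eigenvalue $a$ with multiplicity $D(a,\ell)$.
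We define $\CC(D)$ to be the union of the $G_n$-conjugates of $sU^F$.
In the linear case this is the set of matrices preserving a flag
\[
0=V_0\subseteq V_1\subseteq\dots\subseteq V_w=\FF_q^n
\]
and acting semisimply on each $V_\ell/V_{\ell-1}$ with eigenvalue multiplicities $D(a,\ell)$.

An effective element $\beta\in\Gamma$ fixed by $F$ will be called \emph{$F$-soluble}
if there are $g_i\in\CC(\beta_i)$ with $g_1\cdots g_k=1$. All of these definitions
apply to the powers $F^r$, with $Q$ replaced by $Q^r$ and with the same $w$.
We write $\Tr_r=1+F+\dots+F^{r-1}$.

\begin{lemma}
\label{l:sums}
A sum of $F$-soluble elements is $F$-soluble.
If $\beta$ is $F^r$-soluble, then $\Tr_r\beta$ is $F$-soluble.
\end{lemma}

\begin{proof}
For the first statement take direct sums. For the second, in the linear case,
regard a vector space over $\FF_{q^r}$ as one over $\FF_q$. In the unitary case let
$m=\rank\beta$. The block diagonal matrices $(g,Fg,\dots,F^{r-1}g)$ with
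$g\in\GL_m(K)^{F^r}$ are fixed by the composite of $F$ with conjugation by a
permutation matrix. By Lang's Theorem, the group which they form is conjugate to a
subgroup of $G_{rm}$.
\end{proof}

In each rank there are only finitely many effective elements of $\Gamma$ fixed by $F$.
We consider formal series over $\C$ in symbols $t^\beta$ indexed by these elements,
with $t^\beta t^\gamma=t^{\beta+\gamma}$.

\begin{theorem}
\label{t:exp}
There is an identity
\[
\sum_\beta \nu(\beta)\,t^\beta
=\exp\biggl(\sum_{r\ge1}\frac{|Q^r-1|}{r}\sum_{\gamma}c_r(\gamma)\,t^{\Tr_r\gamma}\biggr),
\]
where $\beta$ runs over the effective elements fixed by $F$, and $\gamma$ over the nonzero
effective elements fixed by $F^r$ with $\det\gamma=1$. Its coefficients have the
following properties.
\begin{itemize}
\item[(i)] $\nu(\beta)\ne0$ if and only if $\beta$ is $F$-soluble.
\item[(ii)] $c_r(\gamma)\neq0$ if and only if $\gamma$ is a root.
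\end{itemize}
\end{theorem}

The calculation giving the identity follows Hausel, Letellier and Rodriguez-Villegas
\cite{HLRV1}, who treat generic diagonalizable classes. Letellier \cite{Letellier}
deals with generic class closures, and Scognamiglio \cite{Sco} obtains an exponential
formula for arbitrary diagonalizable classes. The main point here is that (ii) holds for
all $q$. The idea of proving such a statement by a congruence modulo the characteristic
occurs in \cite{Gow}.

\section{Proof of Theorem \ref{t:exp}}
Let $M_r$ be the group of $a\in K^\times$ with $a^{Q^r}=a$. It is cyclic of order
$|Q^r-1|$, and $X_r=M_r\times\{1,\dots,w\}$ is the set of fixed points of $F^r$ on $X$.
If $d$ divides $r$, the norm $\Nm:M_r\to M_d$, $a\mapsto a^{(Q^r-1)/(Q^d-1)}$, is onto.
Call a character $\xi$ of $M_d$ \emph{primitive} if its orbit
$\{\xi,\xi^Q,\xi^{Q^2},\dots\}$ has $d$ elements. Every character of $M_r$ is equal to
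$\xi\circ\Nm$ for a unique $d$ dividing $r$ and a unique primitive character $\xi$ of $M_d$.
Let $\Theta$ be a set of pairs $\theta=(d,\xi)$ representing the orbits of primitive
characters, for all $d\ge 1$.

Whenever $r_1+\dots+r_m=n$ there is an $F$-stable maximal torus $T$ in $\GL_n(K)$ with
$T^F=\prod_j M_{r_j}$, the element $(a_1,\dots,a_m)$ having eigenvalues $a_j^{Q^h}$
($0\le h<r_j$). A list of pairs $(r_j,\xi_j)$, with $\xi_j$ a character of $M_{r_j}$,
thus defines a Deligne-Lusztig virtual character of $G_n$.

Write the Schur functions in terms of power sums as
$s_\lambda=\sum_\rho\kappa^\lambda_\rho p_\rho$.
Given a function $\lambda$ from $\Theta$ to partitions with
$\sum_{\theta=(d,\xi)} d|\lambda(\theta)|=n$, set
\[
R_\lambda=\sum_\rho\Bigl(\prod_{\theta}\kappa^{\lambda(\theta)}_{\rho(\theta)}\Bigr)R(\rho).
\]
Here each $\rho(\theta)$ runs over the partitions of $|\lambda(\theta)|$, and $R(\rho)$
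is the Deligne-Lusztig character whose list has one pair $(dj,\xi\circ\Nm)$ for each
$\theta=(d,\xi)$ and each part $j$ of $\rho(\theta)$. By the theorems of Green
\cite{Green} and of Lusztig and Srinivasan \cite{LS}, the $R_\lambda$ are, up to sign,
the irreducible characters of $G_n$, each occurring once.

For an $F$-stable connected reductive group $H$, let $\|H\|$ be the part of $|H^F|$
prime to $q$, multiplied by $-1$ if the $\FF_q$-rank of $H$ is odd.
For the torus above, $\|T\|=\prod_j(1-Q^{r_j})$.
If $f$ is a class function on $G_n$, and $D,L,U,s$ are as in the last section, define
\[
\Phi_D(f)=\frac{1}{\|C_L(s)\|\,|U^F|}\sum_{v\in U^F}f(sv),
\qquad
\Phi(f)=\sum_D\Phi_D(f)\,t^D .
\]

\begin{lemma}
\label{l:dl}
If $R$ is the Deligne-Lusztig character given by the pairs $(r_j,\xi_j)$, then
\[
\Phi(R)=\prod_j\biggl(\frac{1}{1-Q^{r_j}}\sum_{x\in X_{r_j}}\xi_j(\bar x)\,t^{\Tr_{r_j}[x]}\biggr).
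\]
\end{lemma}

\begin{proof}
Averaging over $U^F$ is Harish-Chandra restriction to $L^F$. By the Mackey formula
\cite[Theorem 11.13]{DM}, the restriction of $R$ is a sum of Deligne-Lusztig
characters $R'$ of $L^F$, one for each way of distributing the pairs $(r_j,\xi_j)$ among
the blocks of $L$ so that the $r_j$ in the $\ell$th block add up to $n_\ell$.
For a given distribution we identify $T$ with the corresponding torus in $L$.
Since $s$ is semisimple, \cite[Proposition 7.5.3]{Carter} gives
\[
\frac{R'(s)}{\|C_L(s)\|}=\frac{1}{\|T\|}\sum\prod_j\xi_j(a_j),
\]
the sum being over the $(a_1,\dots,a_m)\in T^F$ which are conjugate to $s$ in $L^F$.
If the $j$th pair lies in block $\ell_j$, put $x_j=(a_j,\ell_j)$. The conditions on the
$\ell_j$ and the $a_j$ then say precisely that $\sum_j\Tr_{r_j}[x_j]=D$.
\end{proof}

Let $A=\QQ[u^{\pm1},(1-u^j)^{-1}\ (j\ge1)]$, and consider symmetric functions over $A$
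in $k$ sets of variables $Y_1,\dots,Y_k$. Let $s_\lambda[Y_i/(1-u)]$ be the result of
substituting $p_j(Y_i)/(1-u^j)$ for $p_j$ in $s_\lambda$, and let $a_\lambda(u)$ be the
result of substituting $1/(1-u^j)$. By \cite[I.3, Example 2]{Macdonald},
\[
a_\lambda(u)=u^{\sum_j(j-1)\lambda_j}\prod_h(1-u^h)^{-1},
\]
where $h$ runs over the hook lengths of $\lambda$, so this is a unit in $A$. Define
\[
\Omega=\sum_\lambda a_\lambda(u)^{2-k}\prod_{i=1}^k s_\lambda[Y_i/(1-u)],
\]
summed over all partitions. Let $\psi_m$ be the ring endomorphism sending $u$ to $u^m$
and $p_j(Y_i)$ to $p_{mj}(Y_i)$. There is a unique series $V$ over $A$, without
constant term, such that
\[
\log\Omega=\sum_{m\ge1}\frac1m\psi_m(V).
\]
Each of its terms has the same degree in all of the $Y_i$. We index the variables in
$Y_i$ as $y_{ix}$ ($x\in X$). For effective $\gamma\in\Gamma$, let $V_\gamma(u)$
be the coefficient of $\prod y_{ix}^{\gamma_i(x)}$ in $V$, and put
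$e(\gamma)=1-\frac12(\gamma,\gamma)$.

\begin{lemma}
\label{l:hlrv}
Let $\gamma$ be effective, of rank $n\ge1$, and let
\[
E_\gamma(u)=u^{n+e(\gamma)-1}(u-1)^2V_\gamma(u).
\]
If $\gamma$ is a root, then $E_\gamma$ is a polynomial in $\Z[u]$ with constant term $1$.
Otherwise $E_\gamma=0$.
\end{lemma}

\begin{proof}
This is a combination of known results. There are generic semisimple classes in
$\GL_n(\C)$ with eigenvalue multiplicities $\gamma_i(x)$, see \cite[\S2.1]{HLRV1}.
Let $\MM$ be the variety of solutions of $g_1\cdots g_k=1$ in these classes, modulo conjugation.
By \cite{CB} it is nonempty if and only if $\gamma$ is a root. In that case it is
smooth of dimension $2e(\gamma)$ by \cite[\S2.1]{HLRV1}, and connected by
\cite[Theorem 1.1.1]{HLRV2}.

By \cite[Theorem 1.2.3]{HLRV1}, the $E$-polynomial of $\MM$ is $E_\gamma(u)$.
(In genus zero, the series $\Omega(\sqrt u,1/\sqrt u)$ of \cite[\S2.3]{HLRV1} is our
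$\Omega$ with the term for $\lambda$ multiplied by $u^{|\lambda|}$.)
Thus $E_\gamma$ is zero if $\gamma$ is not a root, and otherwise it is a monic integer
polynomial of degree $2e(\gamma)$. Finally, $E_\gamma(u)=u^{2e(\gamma)}E_\gamma(1/u)$ by
\cite[Corollary 1.2.4]{HLRV1}.
\end{proof}

We write $t_i^D$ for the symbol of a divisor $D$ placed in the $i$th component, so that
$t^\beta=\prod_i t_i^{\beta_i}$. For $r\ge1$ let $\tau_r$ be the ring homomorphism with
\[
\tau_r(u)=Q^r,
\qquad
\tau_r(p_j(Y_i))=\sum_{x\in X_{rj}}t_i^{[x]+[F^rx]+\dots+[F^{r(j-1)}x]} .
\]
It is defined on $A$ since $|Q|\ge2$. For $\gamma$ nonzero, effective and fixed by $F^r$,
we define $c_r(\gamma)$ to be the coefficient of $t^\gamma$ in $\tau_r(V)$.

\begin{lemma}
\label{l:nonzero}
$c_r(\gamma)\ne0$ if and only if $\gamma$ is a root.
\end{lemma}

\begin{proof}
Regarding an orbit $O$ of $F^r$ on $X$ as a divisor, we have
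\[
\tau_r(p_j(Y_i))=\sum_{|O|\text{ divides }j}|O|\,(t_i^O)^{j/|O|}.
\]
Only the finitely many orbits in the support of $\gamma$ affect $c_r(\gamma)$, and we
set the other $t_i^O$ equal to zero. For each remaining orbit choose a bijection
$x\mapsto\zeta_x$ from $O$ to the complex $|O|$th roots of unity. Then $\tau_r$ is given by
the substitution $y_{ix}=\zeta_x(t_i^O)^{1/|O|}$ for $x\in O$, with all other variables zero.
Hence
\[
c_r(\gamma)=\sum_\delta\zeta^\delta\,V_\delta(Q^r),
\qquad
\zeta^\delta=\prod_{i,x}\zeta_x^{\delta_i(x)},
\]
where $\delta$ runs over the effective elements of $\Gamma$ with
$\sum_{x\in O}\delta_i(x)=\sum_{x\in O}\gamma_i(x)$ for all $i$ and all orbits $O$.

Suppose that $\delta\ne\gamma$. As $\gamma_i$ is constant on orbits, there are
$i$ and points $x,y$ in the same orbit with
$\delta_i(x)>\gamma_i(x)=\gamma_i(y)>\delta_i(y)$.
The real root $\rho=[x]_i-[y]_i$ has $(\delta,\rho)\ge2$, so
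\[
e(\delta-\rho)=e(\delta)+(\delta,\rho)-1>e(\delta).
\]
Moreover, if $\delta$ is a root then so is $\delta-\rho$, by Lemma~\ref{l:roots}(i).
Now $\delta-\rho$ also occurs in the sum, and is closer to $\gamma$, so after finitely many
such steps we reach $\gamma$. Thus $e(\delta)<e(\gamma)$, and if $\delta$ is a root
then so is $\gamma$.

If $\gamma$ is not a root, it follows from Lemma~\ref{l:hlrv} that every term vanishes.
If $\gamma$ is a root, of rank $n$, then
\[
Q^{r(n+e(\gamma)-1)}(Q^r-1)^2\,c_r(\gamma)
=\sum_\delta\zeta^\delta\,Q^{r(e(\gamma)-e(\delta))}E_\delta(Q^r).
\]
By Lemma~\ref{l:hlrv}, the right hand side is an algebraic integer congruent to
$\zeta^\gamma$ modulo $Q$. Since $\zeta^\gamma$ is a unit and $Q$ is not, it is nonzero.
\end{proof}

It remains to define the $\nu(\beta)$ and to establish the identity. Put $\nu(0)=1$,
and for $\beta$ of rank $n\ge1$ put
\[
\nu(\beta)=\sum_\chi\Bigl(\frac{\chi(1)}{\|\GL_n(K)\|}\Bigr)^{2-k}\prod_{i=1}^k\Phi_{\beta_i}(\chi),
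\]
where $\chi$ runs over the irreducible characters of $G_n$. By the formula of Frobenius,
for $h_1,\dots,h_k\in G_n$ the number $\sum_\chi\chi(1)^{2-k}\prod_i\chi(h_i)$ is
real and non-negative, and it is positive exactly when suitable conjugates of the $h_i$
have product $1$. Up to a nonzero factor, $\nu(\beta)$ is the sum of these numbers as each
$h_i$ runs over the coset $sU^F$ belonging to $\beta_i$. This proves (i), and
Lemma~\ref{l:nonzero} is (ii).

For any character $\xi$ of $M_r$, let $\sigma_{r,\xi}$ be the ring homomorphism with
\[
\sigma_{r,\xi}(u)=Q^r,
\qquad
\sigma_{r,\xi}(p_j(Y_i))=\sum_{x\in X_{rj}}\xi(\Nm\bar x)\,t_i^{\Tr_{rj}[x]} .
\]
It depends only on the orbit of $\xi$, as one sees on replacing $x$ by $Fx$, and
$\sigma_{r,\xi}\circ\psi_m=\sigma_{rm,\xi\circ\Nm}$. By Lemma~\ref{l:dl}, the series
$\Phi(R_\lambda)$, written in the symbols $t_i^D$, is equal to
\[
\prod_{\theta=(d,\xi)}\sigma_{d,\xi}\bigl(s_{\lambda(\theta)}[Y_i/(1-u)]\bigr).
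\]
Taking the coefficient for the divisor $D=n[(1,1)]$, we obtain
\[
\frac{R_\lambda(1)}{\|\GL_n(K)\|}=\prod_{\theta=(d,\xi)}a_{\lambda(\theta)}(Q^d).
\]
The summand in the definition of $\nu(\beta)$ is unchanged when $\chi$ is replaced
by $-\chi$, so we may sum over the $R_\lambda$ instead. Therefore
\[
\sum_\beta\nu(\beta)\,t^\beta=\prod_{(d,\xi)\in\Theta}\sigma_{d,\xi}(\Omega).
\]
The orbit of a primitive character of $M_d$ has $d$ elements, so the logarithm of this
series is
\[
\sum_{(d,\xi)\in\Theta}\ \sum_{m\ge1}\frac1m\,\sigma_{dm,\xi\circ\Nm}(V)
=\sum_{r\ge1}\frac1r\sum_\xi\sigma_{r,\xi}(V),
\]
where on the right $\xi$ runs over all characters of $M_r$.
By comparing values on power sums, one finds that $\sigma_{r,\xi}$ is $\tau_r$ followed by
the homomorphism $t^\gamma\mapsto\xi(\det\gamma)\,t^{\Tr_r\gamma}$, defined for all tuples
$\gamma$ of effective divisors fixed by $F^r$. Thus
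\[
\sum_\xi\sigma_{r,\xi}(V)
=\sum_\gamma c_r(\gamma)\sum_\xi\xi(\det\gamma)\,t^{\Tr_r\gamma}
=|Q^r-1|\sum_{\det\gamma=1}c_r(\gamma)\,t^{\Tr_r\gamma},
\]
which gives the identity in Theorem~\ref{t:exp}.

\section{Proof of Theorem \ref{t:main}}
We begin with the case of a single root.

\begin{lemma}
\label{l:soluble}
If $\beta$ is a root of positive rank which is fixed by $F$, and $\det\beta=1$, then
$\beta$ is $F$-soluble.
\end{lemma}

\begin{proof}
We use induction on the rank, for $F$ and all of its powers at once.
By Lemma~\ref{l:roots}(ii), $\beta$ is effective. Expand the exponential in
Theorem~\ref{t:exp}. One contribution to $\nu(\beta)$ is $|Q-1|\,c_1(\beta)$, which is nonzero.
If there is no other nonzero contribution, then $\nu(\beta)\neq0$, so $\beta$ is $F$-soluble.

Any other nonzero contribution gives an expression $\beta=\sum_j\Tr_{r_j}\gamma^{(j)}$, where
$\gamma^{(j)}$ is a root of determinant $1$ fixed by $F^{r_j}$, and
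$0<\rank\gamma^{(j)}<\rank\beta$. By induction $\gamma^{(j)}$ is $F^{r_j}$-soluble, and
then $\beta$ is $F$-soluble by Lemma~\ref{l:sums}.
\end{proof}

The decomposition in condition (c) need not be compatible with $F$, and the next lemma
corrects this. Let $S$ be the set of all $(a,\ell)\in X$ such that $a$ is an eigenvalue
of one of the $c_i$. It is finite and $F$-stable. Order it so that $(a,\ell)$ precedes
$(a,\ell')$ when $\ell<\ell'$, and let $\Delta$ be the set of positive roots of
determinant $1$ in the corresponding root lattice. Thus $\Delta$ consists of the roots
supported on $S$ of positive rank and determinant $1$, together with the roots
\begin{equation}
\label{e:rankzero}
[(a,\ell')]_i-[(a,\ell)]_i \quad(\ell<\ell')
\end{equation}
supported on $S$. In particular $\Delta$ is stable under $F$.

\begin{lemma}
\label{l:orbits}
If $\beta$ is fixed by $F$ and is a sum of elements of $\Delta$, then it is a sum of
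elements $\Tr_r\gamma$ with $\gamma\in\Delta$ and $F^r\gamma=\gamma$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of elements of $\Delta$ which are not sums of two or more elements
of $\Delta$. It is stable under $F$, and every element of $\Delta$ is a sum of elements
of $\Pi$. We claim that distinct $\pi,\pi'\in\Pi$ have $(\pi,\pi')\le0$. Otherwise
one of them is real by Lemma~\ref{l:roots}(iii), so $\pi-\pi'$ is a root by
Lemma~\ref{l:roots}(i). It has determinant $1$, so either it or its negative is in
$\Delta$, contrary to the definition of $\Pi$.

We argue by induction on the height of $\beta$, and may suppose that $\beta\ne0$.
Write $\beta$ as a sum of elements of $\Pi$. Suppose first that $(\beta,\pi)>0$ for some
$\pi\in\Pi$. Then $(\beta,F^j\pi)>0$ for all $j$, so by the claim every element of the
orbit of $\pi$ occurs in the sum. If the orbit has $r$ elements, the induction applies
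to $\beta-\Tr_r\pi$.

In the remaining case $(\beta,\gamma)\le0$ for all $\gamma\in\Delta$. Write $\beta$ as a
sum of as few elements of $\Delta$ as possible. If a term $\gamma$ is real, then its
product with each of the other terms is non-negative, since otherwise two terms could be
combined using Lemma~\ref{l:roots}(i). This gives $(\beta,\gamma)\ge2$, which is
impossible. Thus all terms are imaginary, and $\beta\in\Delta$ by Lemma~\ref{l:roots}(iii).
\end{proof}

We can now prove Theorem~\ref{t:main}. It is trivial that (a) implies (b).

Assume (b). The flag of subspaces $V_\ell=\bigoplus_a\Ker(c_i-a)^\ell$ of $K^n$ is
preserved by $c_i$, which acts semisimply on $V_\ell/V_{\ell-1}$ with eigenvalue
multiplicities $\alpha_i(a,\ell)$. The matrices admitting a flag with these properties
form a closed set, because flag varieties are projective and semisimple classes are
closed. Hence each $g_i$ admits one. Choose an even $r$ such that the $g_i$ and their
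flags are defined over $\FF_{q^r}$. Then $\alpha$ is $F^r$-soluble, so $t^\alpha$ has
nonzero coefficient in the identity of Theorem~\ref{t:exp} for $F^r$. Expanding the
exponential, and using the fact that $F$ permutes the roots of positive rank and
determinant $1$, we obtain (c).

Assume (c). The roots in the sum are effective, so they are supported on $S$, and belong
to $\Delta$. By Lemma~\ref{l:orbits} we have $\alpha=\alpha'+\alpha''$, where $\alpha'$
is a sum of elements $\Tr_r\gamma$ with $\gamma\in\Delta$ of positive rank and fixed by
$F^r$, and $\alpha''$ is a sum of roots of the form (\ref{e:rankzero}).
By Lemmas~\ref{l:soluble} and \ref{l:sums}, $\alpha'$ is $F$-soluble, so there are
$g_i\in\CC(\alpha'_i)\subseteq G_n$ with $g_1\cdots g_k=1$.
The form of $\alpha''$ shows that $g_i$ has the same characteristic polynomial as $c_i$,
and that for $m\le w$
\[
\dim\Ker(g_i-a)^m\ \ge\ \sum_{\ell\le m}\alpha'_i(a,\ell)
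\ \ge\ \sum_{\ell\le m}\alpha_i(a,\ell)\ =\ \dim\Ker(c_i-a)^m .
\]
As $\dim\Ker(c_i-a)^m$ is constant for $m\ge w$, the inequalities (\ref{e:closure}) hold for
all $m$. Thus $g_i\in\overline C_i\cap G_n$, and (a) follows.

\end{document}
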